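# The Dolbeault–Grothendieck lemma on a non-reduced analytic space without integral formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson and Lärkäng proved that the structure sheaf of a pure-dimensional, possibly non-reduced, complex space has a Dolbeault resolution by fine sheaves of currents that are smooth on the regular part. We give a short proof with no integral formulas. To the smooth forms we add, at each stage of a resolution of singularities, the forms lying in the ideal $(\bar t,d\bar t)$ along every exceptional hypersurface $\{t=0\}$. Exactness follows from Malgrange's theorems by the five lemma. The resulting complex is a differential graded algebra, and it consists of smooth forms wherever the reduced space is smooth.

## 1. Introduction

Let $X$ be a complex space of pure dimension $n$, with reduction $Z$. As in [AL], purity includes the absence of embedded components. We recall the definitions of [AL]. Embed $X$ locally in an open set $\Omega\subset\mathbb C^N$, with ideal $\mathcal J$.

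- $\mathcal W_X^{n,k}$ is the sheaf of pseudomeromorphic $(N,N-n+k)$-currents $\mu$ on $\Omega$ such that $\mathcal J\mu=0$ and $\mathbf 1_V\mu=0$ for every analytic germ $V\subset Z$ of dimension less than $n$. Such a current is determined by its restriction to $\Omega\setminus Z_{\rm sing}$.
- $\omega_X\subset\mathcal W_X^{n,0}$ is the subsheaf of $\bar\partial$-closed currents.
- $\mathcal W_X^{0,k}=\mathcal Hom_{\mathcal O_X}(\omega_X,\mathcal W_X^{n,k})$. The value of $\phi$ on $\mu$ is written $\phi\wedge\mu$. The equation $\bar\partial\phi=\psi$ means that $\bar\partial(\phi\wedge\mu)=\psi\wedge\mu$ for all $\mu\in\omega_X$.
- $\mathcal E_X^{0,*}\subset\mathcal W_X^{0,*}$ is the sheaf of smooth $(0,*)$-forms on $\Omega$ modulo those that annihilate $\omega_X$.
- $X_{\rm reg}$ is the part of $Z_{\rm reg}$ where $\mathcal O_X$ is Cohen–Macaulay.

**Theorem.** *There are subsheaves $\mathcal A_X^k\subset\mathcal W_X^{0,k}$ such that:*

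1. *$\mathcal A_X^*$ is a differential graded algebra containing $\mathcal E_X^{0,*}$, and in particular an $\mathcal E_X^{0,*}$-module;*
2. *$\mathcal A_X^k=\mathcal E_X^{0,k}$ on $Z_{\rm reg}$, and in particular on $X_{\rm reg}$;*
3. *the following sequence is exact:*
$$0\to\mathcal O_X\to\mathcal A_X^0\xrightarrow{\bar\partial}\mathcal A_X^1\xrightarrow{\bar\partial}\cdots\xrightarrow{\bar\partial}\mathcal A_X^n\to0.$$

### Previous results

With only the module property in (1) and only $X_{\rm reg}$ in (2), this is the main theorem of Andersson and Lärkäng [AL, Theorem 1.1]. The reduced case is due to Andersson and Samuelsson [AS].

To my knowledge, the only previous proof is that of [AL], whose method is extended to $(p,q)$-forms in [ALLS]. It builds Koppelman operators from Hefer forms, weights and the residue current of a free resolution. It then needs a local structure theory for $\mathcal W_X^{0,*}$, a delicate regularity theorem for singular integrals [AL, §10], and the vanishing of the residues of arbitrary iterates of the operators [AS, Lemma 6.4].

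Resolutions of other kinds are known. Malgrange's flatness theorem shows that $\mathcal E_\Omega^{0,*}/\mathcal J\mathcal E_\Omega^{0,*}$ resolves $\mathcal O_X$. This does not give the theorem: that complex depends on the embedding, and its image in $\mathcal W_X^{0,*}$ is $\mathcal E_X^{0,*}$, which is not exact in general [AS, Example 1.1]. Baran [Ba] glues Malgrange's complexes semi-simplicially, without realizing them in $\mathcal W_X^{0,*}$. Ancona and Gaveau used desingularization to treat spaces with smooth singular locus; see the account in [Ba].

### What is new

The construction of $\mathcal A_X^*$ and the proof are new, as are the algebra structure in (1) and the removal of the Cohen–Macaulay condition in (2). We use none of the machinery of [AL] listed above, and none of its lemmas. We do not obtain explicit solution operators, and we do not claim that our sheaves equal those of [AL].

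The idea is easiest to see when blowing up one point resolves $Z$, with exceptional divisor $\{t=0\}$. Then $\mathcal A_X^*$ consists of the sums of a smooth form on $\Omega$ and a smooth form on the blow-up that is locally $\bar t\alpha+d\bar t\wedge\beta$. Smoothness on $Z_{\rm reg}$ is built in. No residues occur, because $\bar t$ and $d\bar t$ annihilate pseudomeromorphic currents supported on $\{t=0\}$. For exactness, an Euler homotopy replaces the new forms by flat ones, and blowing up does not change flat forms.

Several ingredients are borrowed. The ideal $(\bar w,d\bar w)$ of a submanifold $\{w=0\}$ underlies Yu's Dolbeault algebra of a formal neighbourhood [Yu]. Noetherian operators go back to Ehrenpreis and Palamodov, and their relation to residue currents to Björk [Bj]. The induction follows the familiar Mayer–Vietoris pattern for a blow-up.

## 2. Standard results used

Fix a smooth compactly supported function $\chi$ on $\mathbb R$ that equals $1$ near $0$.

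**(H) Resolution of singularities** (Hironaka, in the canonical form of [BM1, Theorems 1.6 and 13.2]). Over each relatively compact open subset of $Z$ there is a finite sequence of blow-ups $Z=Z_0\leftarrow\cdots\leftarrow Z_r$, with smooth centres $C_i\subset Z_i$ lying over $Z_{\rm sing}$, such that $Z_r$ is smooth. These sequences agree on overlaps, apart from blow-ups with empty centre. The Hilbert–Samuel function of $Z_i$, and hence its multiplicity, is locally constant on $C_i$. We put $C_r=Z_r$.

Given a local embedding $Z\subset M_0$ in a manifold, let $\sigma_i:M_{i+1}\to M_i$ be the blow-up of $C_i$, for $i<r$. Put $D_0=\emptyset$ and $D_{i+1}=\sigma_i^{-1}(D_i\cup C_i)$. Then $D_i$ and $C_i$ have *normal crossings* for $0\le i\le r$: in suitable local coordinates, $D_i$ is a union of coordinate hyperplanes and $C_i$ is a coordinate subspace.

**(M) Malgrange's theorems** ([Ma, Chapter VI, §1]; see also [BM2, §10]).

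- **(M1)** On a complex manifold, the ring of smooth germs is flat over the ring of holomorphic germs.
- **(M2)** A smooth function lies in the ideal generated by finitely many complex-valued real-analytic functions if, at every point, its Taylor series lies in the ideal generated by theirs.

**(P) Pseudomeromorphic currents** ([AW, §2] and [An, Proposition 1.2]). This class is stable under $\bar\partial$, under multiplication by smooth forms, and under the restrictions $\mathbf 1_V\mu=\lim_{\epsilon\to0}\chi(|h|^2/\epsilon)\mu$, where $V=\{h=0\}$ and $h$ is a holomorphic tuple.

- **(P1)** If a holomorphic function $h$ vanishes on the support of a pseudomeromorphic current $\mu$, then $\bar h\mu=0$ and $d\bar h\wedge\mu=0$.
- **(P2)** If $p$ is a modification, then $p_*$ maps pseudomeromorphic currents onto pseudomeromorphic currents, and $\mathbf 1_Vp_*=p_*\mathbf 1_{p^{-1}V}$.

We also use basic local algebra. In particular, a prime ideal of an analytic local ring $R$ stays prime in the completion $\hat R$ (Zariski–Nagata; see [Ma, Chapter III]). Hence the associated primes of $\hat R$ are the extensions of those of $R$ [Mat, Theorem 23.2].

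## 3. Null forms

In this section $M$ is a complex manifold and $\mathcal E=\mathcal E_M^{0,*}$. We fix a pure-dimensional subspace $X\subset M$, with ideal $\mathcal J$ and reduction $Z$. We also fix a divisor $D$ and a closed submanifold $C\subset Z$ that have normal crossings. Either may be empty.

Let $Y\subset M$ be a closed set that is locally a finite union of submanifolds, called its branches. A smooth form is *flat* along $Y$ if it vanishes to infinite order on $Y$. It is *null* along $Y$ if, for each branch $\{w_1=\dots=w_m=0\}$, it lies locally in the ideal generated by the $\bar w_l$ and $d\bar w_l$. These conditions define $\bar\partial$-stable ideal sheaves $\mathcal F_Y$ and $\mathcal N_Y$ in $\mathcal E$. If $Y'$ is another such set and $g$ is holomorphic, then
$$g(Y')\subset Y\quad\Longrightarrow\quad g^*\mathcal N_Y\subset\mathcal N_{Y'},\tag{3.1}$$
since each branch of $Y'$ maps into a branch of $Y$.

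In coordinates $x=(z,w)$, a form has a Taylor expansion along $\{w=0\}$,
$$\phi\sim\sum c_{\alpha\beta I}(z)\,w^\alpha\bar w^\beta\,d\bar x^I,\tag{3.2}$$
with smooth coefficients. The *weight* of a term is its total degree in $\bar w$ and $d\bar w$. By Borel's lemma, any series of this shape is locally the expansion of a smooth form: multiply the terms by cut-offs $\chi(|w|^2/\epsilon_{\alpha\beta})$ with small enough $\epsilon_{\alpha\beta}$, and add. We call the result a *Borel sum*. Put $\xi=\sum\bar w_l\,\partial/\partial\bar w_l$.

**Lemma 1.**

(a) *A form is null along $\{w=0\}$ if and only if (3.2) has no terms of weight $0$. Hence $\mathcal F_Y\subset\mathcal N_Y$, and nullity is preserved by $C^\infty$ limits.*

(b) *If $\phi$ is null, or flat, along a coordinate subspace $Y'$, then so are the terms of (3.2), their contractions with $\xi$, and Borel sums of constant multiples of these.*

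*Proof.* (a) Necessity is clear. If there are no terms of weight $0$, Borel's lemma gives $\phi=\sum(\bar w_la_l+d\bar w_l\wedge b_l)+\theta$ with $\theta$ flat. Finally, $\theta=\sum\bar w_l\,(w_l\theta/|w|^2)$.

(b) If a form is a multiple of $\bar x_l$ or of $d\bar x_l$, so is each term of its expansion. Also, $\xi\lrcorner\,d\bar x_l$ is $0$ or $\bar x_l$. This proves the null case. The flat case holds because $c_{\alpha\beta I}(z)$ is a constant times a derivative of a coefficient of $\phi$ at $(z,0)$, and $(z,w)\mapsto(z,0)$ maps $Y'$ into itself. ∎

In coordinates centred at a point $y$, write the full Taylor series of $\phi$ as
$$\sum f_{\gamma I}(x)\,\bar x^\gamma\,d\bar x^I,\qquad f_{\gamma I}\in\hat{\mathcal O}_{M,y}.\tag{3.3}$$
We say that $\phi$ is *formally in $\mathcal J$ at $y$* if every $f_{\gamma I}$ lies in $\hat{\mathcal J}_y=\mathcal J\hat{\mathcal O}_{M,y}$. We need the following relative form of (M2).

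**Lemma 2.** *If $\phi\in\mathcal N_D$ is formally in $\mathcal J$ at every point of an analytic set $A$, then $\phi\in\mathcal J\mathcal E+(\mathcal N_D\cap\mathcal F_A)$.*

*Proof.* Let $D=\{x_1\cdots x_d=0\}$. By Lemma 1(a), divisibility by $\bar x_a$ survives division by $\bar x_b$ for $b\ne a$. So $\mathcal N_D$ has the $C^\infty$-basis $d\bar x^I\prod_{a\le d,\ a\notin I}\bar x_a$. Each coefficient $g$ of $\phi$ in this basis is formally in $\mathcal J$ along $A$, since at any point $\bar x_a$ is a unit or one of the antiholomorphic variables in (3.3). It suffices to show that $g\in\mathcal JC^\infty+\mathcal F_A$. This is classical, and we recall the deduction from (M2).

Locally write $\mathcal J=(f_1,\dots,f_m)$ and $A=\{s=0\}$, with $s$ real-valued and real-analytic. Near a given point, the increasing chain of coherent real-analytic ideals $(\mathcal J:s^k)$ is constant for $k\ge c$, say. By (M2), $s^kb\in\mathcal JC^\infty$ therefore implies $s^cb\in\mathcal JC^\infty$.

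Applying (M2) to $(f_1,\dots,f_m,s^k)$ gives $g=g_k+s^kb_k$ with $g_k\in\mathcal JC^\infty$. Hence $g_{k+1}-g_k=s^{k-c}\sum_\nu f_\nu a_{\nu k}$ for $k\ge c$, with $a_{\nu k}$ smooth. If $\epsilon_k\to0$ fast enough, then $a_\nu=\sum_{k\ge c}\chi(s/\epsilon_k)s^{k-c}a_{\nu k}$ converges in $C^\infty$. The function $g-g_c-\sum f_\nu a_\nu$ is flat on $A$. ∎

Write $\mathcal F_Y^X\subset\mathcal N_Y^X$ for the images of $\mathcal F_Y\subset\mathcal N_Y$ in $\mathcal E/\mathcal J\mathcal E$.

**Lemma 3 (Poincaré lemma).** *For $Y=D\cup C$, the inclusion $\mathcal F_Y^X\subset\mathcal N_Y^X$ is a quasi-isomorphism.*

*Proof.* Let $\phi\in\mathcal N_Y$ be a germ with $\bar\partial\phi\in\mathcal F_Y+\mathcal J\mathcal E$. We must make $\phi$ flat along $Y$ by subtracting an element of $\bar\partial\mathcal N_Y+\mathcal J\mathcal E$. Such subtractions preserve the hypothesis on $\bar\partial\phi$.

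Write the germ of $Y$ as a union of coordinate subspaces $Y_1,\dots,Y_m$, with $Y_1=C$ if $C$ passes through the point. Suppose that $\phi$ is already flat along $Y_1,\dots,Y_{j-1}$, and expand it along $Y_j=\{w=0\}$. All terms have positive weight.

On terms of weight $e>0$, define $H=e^{-1}\xi\lrcorner$. Both $\bar\partial$ and $H$ preserve weight, and Euler's formula gives $\bar\partial H+H\bar\partial=\mathrm{id}$. Let $\eta$ be a Borel sum of $H\phi$. By Lemma 1(b), $\eta$ lies in $\mathcal N_Y$ and is flat along $Y_1,\dots,Y_{j-1}$.

The expansion of $\phi-\bar\partial\eta$ along $Y_j$ is $H\bar\partial\phi$. The operator $H$ acts only on the antiholomorphic monomials in (3.3), so $\phi-\bar\partial\eta$ is formally in $\mathcal J$ at every point of $Y_j$. By Lemma 2 it is congruent modulo $\mathcal J\mathcal E$ to a form in $\mathcal N_D$ that is flat along $Y_1,\dots,Y_j$. This form lies in $\mathcal N_Y$ by our choice of $Y_1$. Induction on $j$ finishes the proof. ∎

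Next we show that nullity along $C$ modulo $\mathcal J$ can be tested at generic points. For a $(0,k)$-form $\phi$ with Taylor series (3.3), and for $v\in\Lambda^kT_y^{0,1}M$, put
$$\tau_y(\phi,v)=\sum_I f_{0I}\;d\bar x^I(v)\in\hat{\mathcal O}_{M,y}.$$
If $g$ is holomorphic and $g(y')=y$, the chain rule gives
$$\tau_{y'}(g^*\phi,v')=g^*\tau_y(\phi,g_*v').\tag{3.4}$$
Note that $\tau_y(\phi,v)=0$ if $\phi$ is null along a submanifold through $y$ to which $v$ is tangent.

In coordinates with $C=\{w=0\}$, consider finite sums $L\phi=\sum c_\alpha(z)(\partial_w^\alpha\phi)|_C$ with holomorphic $c_\alpha$. Here derivatives act on coefficients and $|_C$ denotes pull-back. Call $L$ *Noetherian* if it annihilates $\mathcal J$. For holomorphic $f$, Leibniz's rule reads
$$L(f\psi)=\sum_\alpha L(w^\alpha f)\,(\partial_w^\alpha\psi)|_C/\alpha!.$$
Thus an operator that annihilates $\mathcal J_y$ is Noetherian near $y$, and it annihilates $\mathcal J\mathcal E$ and $\hat{\mathcal J}_y$ as well.

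**Lemma 4.** *Assume that, for each $y\in C$, every irreducible component of the germ $(Z,y)$ contains $(C,y)$. For a $(0,k)$-form $\phi\in\mathcal N_D$, the following are equivalent:*

(a) *$\phi\in\mathcal J\mathcal E+\mathcal N_{D\cup C}$;*

(b) *$\tau_y(\phi,v)\in\hat{\mathcal J}_y$ for all $y$ in a dense subset of $C$ and all $v\in\Lambda^kT_y^{0,1}C$;*

(c) *$L\phi=0$ for every locally defined Noetherian operator $L$.*

*Proof.* Clearly (a) implies (b). The value of $L\phi$ on $v$ at $y$ is the constant term of $L\tau_y(\phi,v)$, so (b) implies (c) by continuity.

Assume (c), and work locally. Let $\psi$ be a Borel sum of the terms of weight $0$ in the expansion of $\phi$ along $C$. By Lemma 1, $\psi\in\mathcal N_D$ and $\phi-\psi\in\mathcal N_{D\cup C}$. By Lemma 2 with $A=C$, it suffices to show that $\psi$ is formally in $\mathcal J$ at every $y\in C$. Its Taylor series at $y$ has the form $\sum f_{\beta I}(z,w)\bar z^\beta d\bar z^I$. Since $L\psi=L\phi=0$, each coefficient $f=f_{\beta I}$ satisfies $Lf=0$ for every Noetherian $L$.

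Put $R=\mathcal O_{X,y}$, $\mathfrak p=(w)R$ and $S=\mathbb C\{z\}$. For each $m$, the module $R/\mathfrak p^m$ is finite over $S$. Every $S$-linear map $\ell:R/\mathfrak p^m\to S$ is a Noetherian operator, with $c_\alpha=\ell(w^\alpha)/\alpha!$. Choose finitely many such maps whose common kernel is the torsion submodule. This kernel is annihilated by some nonzero $b\in S$. Completion is exact, so $bf\in\mathfrak p^m\hat R$.

Since $b\notin\mathfrak p\hat R$ and $m$ is arbitrary, Krull's intersection theorem shows that $f$ vanishes in the localization of $\hat R$ at $\mathfrak p\hat R$. By purity and the hypothesis, all associated primes of $R$ lie in $\mathfrak p$. So all associated primes of $\hat R$ lie in $\mathfrak p\hat R$, and the localization map is injective. Hence $f\in\hat{\mathcal J}_y$. ∎

**Lemma 5.** *Suppose that $C$ is nowhere dense in $Z$, and let $\sigma:X'\to X$ be its blow-up. For every $y\in X$, the map $\hat{\mathcal O}_{X,y}\to\prod_{\sigma(y')=y}\hat{\mathcal O}_{X',y'}$ is injective.*

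*Proof.* We may assume $y\in C$. Let $R$ and $\mathfrak p$ be as above. By purity, $\mathfrak p$ contains a non-zero-divisor $g$ of $R$, and hence of $\hat R$.

Let $P$ be the blow-up of $\operatorname{Spec}\hat R$ along $\mathfrak p\hat R$. It is proper over $\operatorname{Spec}\hat R$, so its closed points lie in the closed fibre. They are the points $y'$, and their completed local rings are the $\hat{\mathcal O}_{X',y'}$, because both blow-ups are given by the same charts and equations. An element of the kernel therefore vanishes on $P$. Since $P$ contains $\operatorname{Spec}\hat R[1/g]$, that element is zero. ∎

## 4. The sheaves $\mathcal A_X^*$

Take a small local embedding $X\subset\Omega=M_0$ and the sequence of blow-ups from (H). Let $p_i:M_i\to\Omega$ be the composite maps. Put $X_0=X$, and let $X_{i+1}\subset M_{i+1}$ be the blow-up of $X_i$ along $C_i$. Its ideal is $\mathcal J_{i+1}=\bigcup_m(\sigma_i^*\mathcal J_i:t^m)$, where $t$ is a local equation of $\sigma_i^{-1}(C_i)$. It has no associated component inside $\{t=0\}$. So, inductively, each $X_i$ has pure dimension $n$ and reduction $Z_i$.

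The hypothesis of Lemma 4 holds for every $C_i\subset Z_i$. This is trivial for $i=r$. For $i<r$, the multiplicity of $Z_i$ near $y\in C_i$ is the sum of the multiplicities of the irreducible components of $(Z_i,y)$. Each summand is upper semicontinuous, and the sum is constant along $C_i$ near $y$. So each summand is constant there, and hence positive.

### The action on currents

Let $\phi\in p_{i*}\mathcal N_{D_i}$, and let $\mu$ be pseudomeromorphic on an open subset of $\Omega$. By (P2), $\mu=p_{i*}\mu'$ for a pseudomeromorphic current $\mu'$. Define
$$\phi\wedge\mu=p_{i*}(\phi\wedge\mu').$$
Two choices of $\mu'$ differ by a current supported on $D_i$. Locally, the operators $\mathbf 1_V$ split this difference into pseudomeromorphic currents supported on single branches of $D_i$, and $\phi$ annihilates each of them by (P1). So the product is well defined. Off $Z_{\rm sing}$ it is the ordinary product.

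For holomorphic $f$, the currents $f\mu'$, $\mathbf 1_{p_i^{-1}V}\mu'$ and $\bar\partial\mu'$ are lifts of $f\mu$, $\mathbf 1_V\mu$ and $\bar\partial\mu$. Hence
$$f(\phi\wedge\mu)=\phi\wedge f\mu,\qquad \mathbf 1_V(\phi\wedge\mu)=\phi\wedge\mathbf 1_V\mu,$$
$$\bar\partial(\phi\wedge\mu)=\bar\partial\phi\wedge\mu+(-1)^{\deg\phi}\phi\wedge\bar\partial\mu.$$
The first two identities show that $\mu\mapsto\phi\wedge\mu$, for $\mu\in\omega_X$, defines a section $[\phi]$ of $\mathcal W_X^{0,*}$. The third shows that $\bar\partial[\phi]=[\bar\partial\phi]$.

**Definition.** We set
$$\mathcal A_X^*=\sum_{i=0}^r\,[\,p_{i*}\mathcal N_{D_i}\,]\ \subset\ \mathcal W_X^{0,*}.$$

**Lemma 6.** *Let $\phi_i\in p_{i*}\mathcal N_{D_i}$ for $0\le i\le r$, and let $\Phi$ be the sum of their pull-backs to $M_r$. Then $\sum[\phi_i]=0$ if and only if $\Phi\in\mathcal J_r\mathcal E+\mathcal N_{Z_r}$.*

*Proof.* If $\Phi$ lies in this ideal and $\mu\in\omega_X$, then $\sum\phi_i\wedge\mu$ vanishes off $Z_{\rm sing}$ by (P1). Hence it vanishes everywhere.

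Conversely, suppose that $\sum[\phi_i]=0$. Near a point of $Z_{\rm reg}$, write $Z=\{w=0\}$, and let $L$ be a Noetherian operator along $Z$. Consider the current $\mu_L:\theta\mapsto\int_ZL\theta\wedge dz$ on test forms of bidegree $(0,n)$. By the Cauchy formula it is a combination, with holomorphic coefficients, of the currents
$$dz\wedge dw\wedge\bigwedge_l\bar\partial\big(1/w_l^{\alpha_l+1}\big).$$
It is annihilated by $\mathcal J$, so it lies in $\omega_X$. Thus $\Phi\wedge\mu_L=0$.

Testing on forms that are independent of $w$ near $Z$ gives $L\Phi=0$. So condition (c) of Lemma 4 holds on $Z_r\setminus D_r$, and by continuity on $Z_r$. Apply that lemma with $C=Z_r$ and $D=\emptyset$. ∎

### Proof of (1) and (2)

The summand $i=0$ is $\mathcal E_X^{0,*}$ by definition. Over $Z_{\rm reg}$ all the blow-ups are trivial, so all summands equal this one. This proves (2).

For $i\le j$, the product of the pull-back of a form in $\mathcal N_{D_i}$ with a form in $\mathcal N_{D_j}$ lies in $\mathcal N_{D_j}$. By Lemma 6 the relations form an ideal, so the wedge product descends to $\mathcal A_X^*$. This proves (1).

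### Independence of the embedding

The centres $C_i$ do not depend on the embedding. Up to isomorphism, every local embedding has the form $X\subset\Omega'\times\{0\}\subset\Omega'\times\mathbb C^m_u$, where $X\subset\Omega'$ is minimal. The two versions of $\mathcal W_X^{n,*}$ are identified by the direct image under the inclusion. The inverse is the direct image under the projection, since $u$, $\bar u$ and $d\bar u$ annihilate the currents in question.

The blow-ups $M_i'$ of $\Omega'$ are submanifolds of the $M_i$. Locally along $M_i'$ we have $(M_i,D_i)\cong(M_i',D_i')\times\mathbb C^m$. This follows by induction: after blowing up $\{w=0,\ u=0\}$, the manifold $M'_{i+1}$ is covered by the $w_l$-charts, where $u/w_l$ serves as the new $u$.

Therefore restriction maps $\mathcal N_{D_i}$ onto $\mathcal N_{D_i'}$. By a partition of unity, the same holds for their direct images. A form and its restriction define the same section of $\mathcal W_X^{0,*}$, since they do so on $Z_{\rm reg}$. Thus the local definitions of $\mathcal A_X^*$ agree and give a sheaf on $X$. The products agree too, since they are determined on $Z_{\rm reg}$.

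## 5. Exactness

For $0\le i\le r$, define complexes of sheaves on $\Omega$ by
$$\mathcal B_i=p_{i*}\mathcal N^{X_i}_{D_i},\qquad \mathcal B_i'=p_{i*}\mathcal N^{X_i}_{D_i\cup C_i},\qquad \mathcal A_{\ge i}=\sum_{j\ge i}[\,p_{j*}\mathcal N_{D_j}\,].$$
Put $\mathcal B_{r+1}=\mathcal A_{\ge r+1}=0$. The sheaves of forms on $M_i$ that occur here are fine. So $p_{i*}$ preserves their short exact sequences and the quasi-isomorphisms of Lemma 3.

By Lemma 6, $\phi\mapsto[\phi]$ induces a map of complexes $\mathcal B_i\to\mathcal A_{\ge i}$. By (3.1), pull-back gives a map $\mathcal B_i'\to\mathcal B_{i+1}$, and $[\sigma_i^*\phi]=[\phi]$ since the two agree on $Z_{\rm reg}$. By Lemma 6 again, $\mathcal B_r'$ maps to zero in $\mathcal A_{\ge r}$. We obtain commutative diagrams with exact rows:
$$\begin{array}{ccccccccc}
0&\to&\mathcal B_i'&\to&\mathcal B_i&\to&\mathcal B_i/\mathcal B_i'&\to&0\\
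&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\mathcal A_{\ge i+1}&\to&\mathcal A_{\ge i}&\to&\mathcal A_{\ge i}/\mathcal A_{\ge i+1}&\to&0.
\end{array}\tag{5.1}$$
The left vertical arrow factors through $\mathcal B_{i+1}$.

**Step 1. The map $\mathcal B_i'\to\mathcal B_{i+1}$ is a quasi-isomorphism.**

By Lemma 3 we may replace null forms by flat forms on both sides. By (M2), a form that is flat along a set $Y$ lies in $\mathcal J_i\mathcal E$ as soon as it does so off $Y$.

For $i=r$, this gives $\mathcal F^{X_r}_{D_r\cup Z_r}=0$, as required.

For $i<r$, pull-back is a bijection $\mathcal F_{D_i\cup C_i}\to\sigma_{i*}\mathcal F_{D_{i+1}}$, because the derivatives of $\sigma_i^{-1}$ grow at most like negative powers of the distance to $C_i$. The ideals $\mathcal J_i$ and $\mathcal J_{i+1}$ correspond off $C_i$. So this bijection induces an isomorphism $\mathcal F^{X_i}_{D_i\cup C_i}\cong\sigma_{i*}\mathcal F^{X_{i+1}}_{D_{i+1}}$.

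**Step 2. The right vertical arrow in (5.1) is an isomorphism.**

It is surjective by definition. For injectivity, let $\phi\in p_{i*}\mathcal N_{D_i}$ have degree $k$ and satisfy $[\phi]\in\mathcal A_{\ge i+1}$. We verify condition (b) of Lemma 4 along $C_i$.

Let $q:M_r\to M_i$ be the composite map, and put $G=Z_r\cap q^{-1}(C_i)$. If $i=r$, then $G=Z_r$. Otherwise $G$ is the intersection of $Z_r$ with a union of branches of $D_r$. In both cases $G$ is locally a finite union of submanifolds. It lies in $Z_r$, and it maps into $D_j$ for every $j>i$. So Lemma 6 and (3.1) give
$$q^*\phi\in\mathcal J_r\mathcal E+\mathcal N_G.\tag{5.2}$$

By Sard's theorem, there is a dense set of points $y\in C_i$ that are regular values of $q$ on every branch of $G$. Fix such a $y$ and a vector $v\in\Lambda^kT_y^{0,1}C_i$. Every point $y'\in Z_r$ over $y$ lies on a branch of $G$, and $v=q_*v'$ for some $v'$ tangent to that branch at $y'$. By (3.4) and (5.2),
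$$q^*\tau_y(\phi,v)=\tau_{y'}(q^*\phi,v')=0\quad\text{in }\hat{\mathcal O}_{X_r,y'}.$$
Applying Lemma 5 to each blow-up in $q$, we get $\tau_y(\phi,v)=0$ in $\hat{\mathcal O}_{X_i,y}$. Lemma 4 now gives $\phi\in\mathcal J_i\mathcal E+\mathcal N_{D_i\cup C_i}$. So the class of $\phi$ lies in $\mathcal B_i'$.

**Step 3. Conclusion.**

We show by descending induction that $\mathcal B_i\to\mathcal A_{\ge i}$ is a quasi-isomorphism. This is trivial for $i=r+1$. If it holds for $i+1$, then the left vertical arrow in (5.1) is a quasi-isomorphism by Step 1. By Step 2 and the five lemma, so is the middle arrow.

For $i=0$ we find that
$$\mathcal E_\Omega^{0,*}/\mathcal J\mathcal E_\Omega^{0,*}\longrightarrow\mathcal A_X^*$$
is a quasi-isomorphism. It is compatible with the natural maps from $\mathcal O_X$.

By the classical Dolbeault lemma and (M1), $0\to\mathcal O_\Omega\to\mathcal E_\Omega^{0,*}$ is a bounded exact complex of flat $\mathcal O_\Omega$-modules. It therefore stays exact after tensoring with $\mathcal O_\Omega/\mathcal J$. So $\mathcal E_\Omega^{0,*}/\mathcal J\mathcal E_\Omega^{0,*}$ resolves $\mathcal O_X$, and hence so does $\mathcal A_X^*$. Finally, $\mathcal A_X^k\subset\mathcal W_X^{0,k}=0$ for $k>n$. This proves (3) and completes the proof of the theorem. ∎
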